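# Minimax Optimality of Partial Least Squares for Functional Linear Models with Multiple Outcomes

Claude

*Autonomous unpublished manuscript*

*Abstract:* Biomedical studies often use images to predict several outcomes at once, such as a battery of test scores, a diagnosis with several classes, or another image. Partial least squares (PLS) is a standard tool for this task, but its known optimal rates concern a single outcome. With several outcomes PLS comes in two versions, SIMPLS and NIPALS, and we show that they behave differently. SIMPLS, with a data-driven number of components, attains the minimax rates for estimation and prediction in operator norm. This holds for every positive order of smoothness, without eigenvalue gaps, and for a fixed, growing or infinite number of outcomes. NIPALS can fail with only two outcomes. Its population iterates can diverge, and its worst-case error exceeds the minimax rate by a power of the sample size however the number of components is chosen. The positive results rest on an identity by which the residual cross-covariances of SIMPLS form a tight frame for its component space.

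## 1. Introduction

Imaging studies rarely have only one outcome of interest. Consider $n$ independent copies $(y_i,x_i,{\bf z}_i)$ of $(y,x,{\bf z})$, with finite second moments. The image $x$ lies in $\mathbb H=L^2(\mathcal S)$, the vector ${\bf z}\in\mathbb R^p$ holds the scalar covariates and any intercept, and $y$ lies in a separable Hilbert space $\mathbb Y$. The partially functional linear model (PFLM) is

$$y=\alpha^*{\bf z}+B^{*\intercal}x+\epsilon, \tag{1.1}$$

where the slope $B^*:\mathbb Y\to\mathbb H$ is a bounded operator. The choice $\mathbb Y=\mathbb R^q$ gives $q$ outcomes, and a function space $\mathbb Y$ gives function-on-function regression.

Since $\mathbb H$ is infinite-dimensional, estimating $B^*$ requires regularization. Functional principal component regression (FPCR) and other spectral methods have a mature theory, which extends to vector outcomes (Blanchard and Mücke, 2018; Mollenhauer et al., 2022; Meunier et al., 2024). These methods choose their basis without looking at $y$. PLS uses $y$ to build its basis, which makes it nonlinear and harder to analyze.

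For a scalar outcome, Delaigle and Hall (2012) described the functional PLS basis explicitly and proved consistency. Wang et al. (2025) built on this description to develop residual-based alternative PLS (RAPLS), which accommodates scalar covariates and generalized models. Their bounds depend on the smallest eigenvalue of a Hankel matrix of growing order. Sharper results use the link between PLS and conjugate gradients, whose regularizing property goes back to Nemirovskii (1986) and Hanke (1995). Optimal or nearly optimal statistical rates for such methods were obtained by Blanchard and Krämer (2016), Babii et al. (2024) and Hucker and Reiß (2024). These proofs depend on writing the estimator in terms of one orthogonal polynomial.

With several outcomes there is no such polynomial, and PLS splits into two algorithms: NIPALS, also called PLS2 (Höskuldsson, 1988), and SIMPLS (de Jong, 1993). Much less is known about them. Cook et al. (2013) proved root-$n$ consistency of SIMPLS in finite dimensions, with a known number of components. In the functional setting, Zhou (2020) and Wu et al. (2025) proved consistency of different procedures, based respectively on one polynomial shared by all outcomes and on envelopes. To our knowledge, it has been open whether either standard algorithm is rate optimal, or even converges in norm at the population level, when the number of components diverges.

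We answer both questions for both algorithms. SIMPLS converges monotonically at the population level, whereas NIPALS can diverge (Theorem 1). On every data set, SIMPLS stays close to FPCR, with a constant that does not depend on the number of outcomes (Theorem 2). It is therefore adaptively minimax optimal (Theorems 3 and 4(a)), whereas NIPALS is polynomially suboptimal even when an oracle chooses the number of components (Theorem 4(b)). Finally, SIMPLS keeps its rate when (1.1) is only a best linear approximation, as for categorical outcomes (Theorem 5).

We write $\|\cdot\|$ for the norm of a vector and the operator norm of an operator, $\|\cdot\|_F$ for the Hilbert–Schmidt norm, and $^\intercal$ for the adjoint. The operator $uv^\intercal$ maps $f$ to $\langle v,f\rangle u$. For a positive semidefinite $A$, we put $\|v\|_A^2=\langle v,Av\rangle$ and abbreviate $A+\lambda I$ to $A+\lambda$. The symbol $\preceq$ denotes the positive semidefinite order.

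## 2. Population-level PLS for Multiple Outcomes

Normalize $\mathbb E({\bf zz}^\intercal)=I$. As in Wang et al. (2025), we remove the scalar covariates by passing to the residual $\tilde x=x-\mathbb E(x{\bf z}^\intercal){\bf z}$. Its covariance $\mathcal C=\mathbb E(\tilde x\tilde x^\intercal)$ satisfies $\mathbb E(\tilde xy^\intercal)=\mathcal CB^*$.

We define the algorithms for any pair $(A,G)$ in which $A\succeq0$ is bounded and $G=A^{1/2}H$ with $H:\mathbb Y\to\mathbb H$ compact. The population pair is $(\mathcal C,\mathcal CB^*)$. Given weights $w_1,\dots,w_k$ with span $W_k$, let $B_k$ be the least squares fit on these components. That is, $B_k$ has range in $W_k$, and

$$G_k=G-AB_k\quad\text{has range orthogonal to }W_k. \tag{2.1}$$

Starting from $B_0=0$, the algorithms choose the unit vector $w_k$ as follows.

- **SIMPLS** maximizes $\|G^\intercal w\|$ subject to $\langle w,Aw_j\rangle=0$ for all $j<k$.
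- **NIPALS** maximizes $\|G_{k-1}^\intercal w\|$. This is the usual deflation algorithm.

Ties are broken arbitrarily. If the maximum is zero, the algorithm stops and $B_k$ stays constant. When $\mathbb Y=\mathbb R$, both algorithms give $W_k=\operatorname{span}(G,AG,\dots,A^{k-1}G)$, which for the population pair is the RAPLS space.

For SIMPLS, put $\sigma_j=\|G^\intercal w_j\|$, $c_j=G^\intercal w_j/\sigma_j$ and $a_j=\sigma_j^2/\|w_j\|_A^2$. Then

$$B_k=\sum_{j\le k}a_j\sigma_j^{-1}w_jc_j^\intercal . \tag{2.2}$$

The $\sigma_j$ are nonincreasing. They tend to zero because the $A^{1/2}w_j$ are bounded and orthogonal and $H$ is compact.

Our main idea is to run SIMPLS in continuous time, letting component $j$ enter at time $t_j=\sigma_j^{-2}$. Put $t_0=0$, and $t_{k+1}=\infty$ if there are only $k$ components. For $t_k\le t<t_{k+1}$, write $W(t)=W_k$, $B(t)=B_k$ and $G(t)=G_k$.

**Lemma 1.** *For SIMPLS and every $t\ge0$,*

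$$F(t):=\int_0^tG(u)G(u)^\intercal du\preceq I,\qquad F(t)v=v\quad\text{for all }v\in W(t). \tag{2.3}$$

This identity replaces the orthogonal polynomials of the scalar theory. For one outcome it reduces to the orthogonality of conjugate gradient residuals, and the time $t$ is the length coordinate of the classical Stieltjes string. Zimmerling et al. (2024) use matrix strings for block Lanczos, which is a different algorithm.

**Theorem 1.** *(a) For SIMPLS, $\|B_k\|_F$ is nondecreasing in $k$. If $A$ is injective and $G=AB^*$ with $\|B^*\|_F<\infty$, then $\|B_k-B^*\|_F$ decreases to zero.*

*(b) For $\mathbb Y=\mathbb R^2$, there are an injective trace-class covariance $A$ and a slope with $\|B^*\|_F<\infty$ such that NIPALS, applied to $(A,AB^*)$, satisfies $\|B_k-B^*\|_F\to\infty$.*

Part (a) extends to any number of outcomes the monotonicity results of Hestenes and Stiefel (1952), de Jong (1995) and Goutis (1996). In part (b), the curves may be taken Gaussian with covariance $A$. The divergence occurs along the whole sequence, with exact knowledge of the distribution and with no ties.

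## 3. Empirical SIMPLS for Multiple Outcomes

Let ${\bf X}$, ${\bf Y}$ and ${\bf Z}$ have rows $x_i^\intercal$, $y_i^\intercal$ and ${\bf z}_i^\intercal$. Let ${\bf M}_Z$ project onto the orthogonal complement of the columns of ${\bf Z}$. We apply SIMPLS to

$$\widehat{\mathcal C}=n^{-1}{\bf X}^\intercal{\bf M}_Z{\bf X},\qquad \widehat G=n^{-1}{\bf X}^\intercal{\bf M}_Z{\bf Y},$$

and denote its iterates by $\widehat B_k$. The smallest variance in the component space is

$$\theta_k=\min\{\langle v,\widehat{\mathcal C}v\rangle:v\in W_k,\ \|v\|=1\},\qquad\theta_0=\infty .$$

It is nonincreasing in $k$. For $\lambda>0$, let $k(\lambda)$ be the largest $k$ with $\theta_k\ge\lambda$, and put $\widehat B^\lambda=\widehat B_{k(\lambda)}$.

We choose $\lambda$ by the method of Lepskii (1990); see Blanchard et al. (2019) for its use with spectral methods. Let $d\ge1$ be a bound on the total noise variance, in the sense of (A3) below. Put

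$$\widehat{\mathcal N}(\lambda)=\operatorname{tr}\{\widehat{\mathcal C}(\widehat{\mathcal C}+\lambda)^{-1}\},\qquad \widehat\delta(\lambda)^2=\{\widehat{\mathcal N}(\lambda)+d+\log n\}/n .$$

Fix a constant $K$. Let $\widehat\lambda$ be the largest $\lambda$ in $\mathcal L_n=\{2^{-j}:0\le j\le\log_2n\}$ such that

$$\|\widehat{\mathcal C}^{1/2}(\widehat B^\mu-\widehat B^\lambda)\|\le K\widehat\delta(\mu)\quad\text{for all }\mu\in\mathcal L_n\text{ with }\mu\le\lambda. \tag{3.1}$$

The final estimator is $\widehat B=\widehat B^{\widehat\lambda}$.

**Remark 1.** The estimator $\widehat B$ is an ordinary SIMPLS iterate, and (3.1) only selects the number of components. By the min–max principle, $k(\lambda)$ is at most the number of eigenvalues of $\widehat{\mathcal C}$ that are at least $\lambda$. Thus SIMPLS never uses more components than FPCR at the same level.

## 4. Theoretical Properties

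We begin with a deterministic comparison. Let $P_\mu$ be the spectral projection of $\widehat{\mathcal C}$ on $[0,\mu]$. The FPCR estimator with cut-off $\lambda$ is $\widehat B^\lambda_{\rm PC}=\widehat{\mathcal C}^{-1}(I-P_\lambda)\widehat G$.

**Theorem 2.** *Let $\nu\ge1$ and $\lambda,\tau>0$. If $\|P_\mu\widehat G\|\le\tau(\mu/\lambda)^\nu$ for all $\mu\ge\lambda$, then*

$$\|(\widehat{\mathcal C}+\lambda)^{1/2}(\widehat B^\lambda-\widehat B^\lambda_{\rm PC})\|\le C_\nu\,\tau\lambda^{-1/2},$$

*where $C_\nu$ depends only on $\nu$ and is increasing in $\nu$.*

The distance between the two estimators is controlled by the part of the cross-covariance that FPCR discards. No model is assumed, and $C_\nu$ does not involve the number of outcomes or components.

To obtain rates, fix $r>0$, $\gamma\in(0,1]$ and $\kappa\ge3$. Let $\mathcal N(\lambda)=\operatorname{tr}\{\mathcal C(\mathcal C+\lambda)^{-1}\}$. We use the following assumptions.

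- **(A1)** $\mathbb E\|{\bf z}\|^4\le\kappa$ and $\mathbb E\{(\|\tilde x\|^2+\|{\bf z}\|^2)\tilde x\tilde x^\intercal\}\preceq\kappa\,\mathcal C$.
- **(A2)** $\mathcal N(\lambda)\le\kappa\lambda^{-\gamma}$ for all $\lambda>0$, and $B^*=\mathcal C^rV$ with $\|V\|\le\kappa$.
- **(A3)** $\mathbb E\{\exp\langle c,\epsilon\rangle\mid x,{\bf z}\}\le\exp(\langle c,\Gamma c\rangle/2)$ for all $c\in\mathbb Y$, where $0\preceq\Gamma\preceq I$ and $\operatorname{tr}\Gamma\le d$.

Assumption (A1) holds, for some $\kappa$, when the covariates are bounded or Gaussian. By Jensen's inequality it implies $\operatorname{tr}\mathcal C\le\kappa$, so the first part of (A2) is automatic for $\gamma=1$. For $\gamma<1$, that part holds if the eigenvalues of $\mathcal C$ are $O(j^{-1/\gamma})$. The second part is the usual source condition. In (A3), $q$ independent standard normal errors give $d=q$, and a suitably scaled Gaussian error curve gives a constant $d$.

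Let $\mathcal P$ be the class of distributions satisfying (1.1) and (A1)–(A3). We allow $d=d_n=o(n)$, and put

$$\lambda_n=\max\{n^{-1/(2r+1+\gamma)},\ (d/n)^{1/(2r+1)}\}.$$

**Theorem 3.** *For every $\bar r>0$ there is a constant $K_0$, depending only on $\bar r$, with the following property. If $K\ge K_0$ and $r\le\bar r$, then for some $C=C(r,\gamma,\kappa,K)$,*

$$\inf_{\mathcal P}\ \Pr\left\{\|\mathcal C^s(\widehat B-B^*)\|\le C\lambda_n^{r+s}\ \text{ for all }s\in[0,1/2]\right\}\to1 .$$

The case $s=0$ is estimation and the case $s=1/2$ is prediction, both for the worst unit linear combination of outcomes. The squared prediction error is of order

$$n^{-(2r+1)/(2r+1+\gamma)}+d/n .$$

Thus up to $n^{\gamma/(2r+1+\gamma)}$ outcomes with independent errors can be handled at the rate for one outcome. The estimator uses none of $r$, $\gamma$, $\kappa$ and $s$. For a fixed number of outcomes, the same rates hold in Hilbert–Schmidt norm.

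The next result shows that these rates cannot be improved, and that NIPALS misses them.

**Theorem 4.** *Let there be no scalar covariates.*

*(a) If $d$ is an integer and $\dim\mathbb Y\ge d$, there is a $c>0$ such that, for all large $n$, all $s\in[0,1/2]$ and every estimator $\widetilde B$,*

$$\sup_{\mathcal P}\ \Pr\{\|\mathcal C^s(\widetilde B-B^*)\|\ge c\lambda_n^{r+s}\}\ge1/2 .$$

*(b) Let $\mathbb Y=\mathbb R^2$ and $d=2$, and let $\widehat B_k^{\rm N}$ be the empirical NIPALS iterates. There is a $\beta=\beta(r,\gamma)>0$ such that*

$$\sup_{\mathcal P}\ \Pr\left\{\min_k\|\mathcal C^s(\widehat B^{\rm N}_k-B^*)\|\ge n^\beta\lambda_n^{r+s}\ \text{ for all }s\in[0,1/2]\right\}\to1 .$$

Because of the minimum over $k$, neither cross-validation nor an information criterion can repair NIPALS. In the example used in the proof, NIPALS overfits the first outcome before it starts to fit the second.

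Categorical outcomes usually do not have a linear conditional mean. For them, we read (1.1) as a best linear approximation and replace (A3) by a moment condition.

- **(A4)** $\mathbb E(\tilde x\epsilon^\intercal)=0$ and $\mathbb E(\|\epsilon\|^2\tilde x\tilde x^\intercal)\preceq\kappa\,\mathcal C$.

**Theorem 5.** *Fix a distribution satisfying (A1) and (A4).*

*(a) If $\mathcal C$ is injective, $B^*$ is compact, $\lambda\to0$ and $n\lambda^2\to\infty$, then $\|\widehat B^\lambda-B^*\|=o_p(1)$.*

*(b) If (A2) holds and $\lambda=n^{-1/(2r+1+\gamma)}$, then $\|\mathcal C^s(\widehat B^\lambda-B^*)\|=O_p(\lambda^{r+s})$ for $s\in[0,1/2]$.*

Theorem 5 covers PLS discriminant analysis, in which $y$ is a vector of class indicators. It also applies to generalized functional linear models in which $y\in\mathbb R^q$ has natural parameter $\alpha{\bf z}+B^\intercal x$. Suppose that $\tilde x$ is Gaussian and independent of ${\bf z}$, and that $y$ and ${\bf z}$ have fourth moments. Then (A1) and (A4) hold for some $\kappa$ by the Cauchy–Schwarz inequality. Stein's identity gives $B^*=B\,\mathbb E\{\operatorname{cov}(y\mid x,{\bf z})\}$, as in Brillinger (1982). Hence SIMPLS estimates $B$, up to this $q\times q$ factor, at the rate of the linear model.

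## 5. Discussions

SIMPLS and NIPALS are often treated as interchangeable. Our results separate them: SIMPLS retains the optimality of scalar PLS for any number of outcomes, and NIPALS can lose it with two. The counterexamples are worst-case constructions, and the one in Theorem 4(b) has heteroscedastic errors. They do not show that NIPALS behaves badly on typical data.

Several questions remain. Our constants $C_\nu$ and $K_0$ are too large for practical use, and we have not carried out a numerical study. We do not treat Hilbert–Schmidt loss with a growing number of outcomes, or inference on $\alpha^*$. Nor do we treat nonlinear links with non-Gaussian curves beyond the best linear approximation. For that problem, (2.3) suggests replacing $G(t)$ by the likelihood score and adding a component whenever $I-F(t)$ acquires a new null vector.

## Supplementary Materials

### S1. Proofs of Lemma 1 and Theorem 1(a)

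*Proof of Lemma 1.* We use induction on $k$. Suppose that $F(t_k)$ is the identity on $W_k$, which is trivial for $k=0$. For finite $t\in[t_k,t_{k+1}]$,

$$F(t)=F(t_k)+(t-t_k)G_kG_k^\intercal .$$

By (2.1), the self-adjoint operator $I-F(t)$ vanishes on $W_k$.

Since $A$ is positive definite on $W_k$, we have $\mathbb H=W_k+(AW_k)^\perp$. If $v\in(AW_k)^\perp$, then $G_i^\intercal v=G^\intercal v$ for all $i\le k$. Hence

$$\langle v,(I-F(t))v\rangle=\|v\|^2-t\|G^\intercal v\|^2\ge0,$$

by the definition of $\sigma_{k+1}$. Therefore $I-F(t)\succeq0$. Equality holds for $t=t_{k+1}$ and $v=w_{k+1}$, so $I-F(t_{k+1})$ also annihilates $w_{k+1}$. This completes the induction. ∎

We record two consequences. By (2.1) and the $A$-orthogonality of the weights,

$$G(u)^\intercal w_j=\sigma_jc_j\,1\{u<t_j\}. \tag{S.1}$$

By Lemma 1 and the Cauchy–Schwarz inequality, the average $\bar B_T=T^{-1}\int_0^TB(t)dt$ satisfies

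$$\|G-A\bar B_T\|=\Big\|T^{-1}\int_0^TG(t)dt\Big\|\le T^{-1/2}. \tag{S.2}$$

*Proof of Theorem 1(a).* Lemma 1 and (S.1) give $w_j=\sigma_j\int_0^{t_j}G(u)c_j\,du$. Consequently

$$\langle w_i,w_j\rangle=\sigma_i\sigma_jt_i\langle c_i,c_j\rangle\qquad(i\le j).$$

The increments $D_j=B_j-B_{j-1}$ therefore satisfy $\langle D_i,D_j\rangle_F=a_ia_jt_i\langle c_i,c_j\rangle^2\ge0$. It follows that

$$\|B_l\|_F^2\ge\|B_k\|_F^2+\|B_l-B_k\|_F^2\qquad(l\ge k). \tag{S.3}$$

Now let $G=AB^*$, take $j\le k$, and put $e=(B^*-B_k)c_j$. Since $Ae\perp W_k$,

$$\langle e,w_j\rangle=\sigma_j\int_0^{t_j}\langle Ae,(B^*-B(u))c_j\rangle du=\sigma_jt_j\|e\|_A^2\ge0 .$$

Thus $\langle B^*-B_k,D_j\rangle_F\ge0$ for $j\le k$. Taking $j=k$ shows that the error is nonincreasing. Summing over $j$ shows that $\|B_k\|_F\le\|B^*\|_F$. By (S.3), $B_k$ converges to some $B_\infty$. Letting $T\to\infty$ in (S.2) gives $AB_\infty=AB^*$, so $B_\infty=B^*$. ∎

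### S2. Proof of Theorem 1(b)

**Step 1: prescribing the path.** Let $e_1,e_2,\dots$ be an orthonormal basis of $\mathbb H$. Take unit vectors $c_j\in\mathbb R^2$, summable numbers $a_j>0$, and numbers $\sigma_j$ decreasing strictly to zero. Put $S_k=\sum_{j>k}a_jc_jc_j^\intercal$, and suppose that

$$\sum_j\sigma_j^2/a_j<\infty,\qquad\sum_i\|S_{i-1}c_i\|^2/\sigma_i^2<\infty. \tag{S.4}$$

Let $\Pi_j=I-c_jc_j^\intercal$ and $Q_{k,i}=\Pi_{k+1}\cdots\Pi_i$, with $Q_{k,k}=I$. Define

$$G_k=\sum_{i>k}\sigma_ie_i(Q_{k,i-1}c_i)^\intercal,\qquad B^*=\sum_i\sigma_i^{-1}e_i(S_{i-1}c_i)^\intercal,$$

$$B_k=\sum_{i\le k}\sigma_i^{-1}e_i\{(S_{i-1}-S_k)c_i\}^\intercal .$$

Since $Q_{k,i-1}c_ic_i^\intercal Q_{k,i-1}^\intercal=Q_{k,i-1}Q_{k,i-1}^\intercal-Q_{k,i}Q_{k,i}^\intercal$, telescoping gives $\|G_k\|\le\sigma_{k+1}$. Moreover,

$$G_{k-1}=\sigma_ke_kc_k^\intercal+G_k\Pi_k .$$

Hence $e_k$ is, up to sign, the unique leading left singular vector of $G_{k-1}$. Also $G_{k-1}-G_k=f_kc_k^\intercal$, where $f_k=\sigma_ke_k-G_kc_k$ and $\|f_k\|^2\le2\sigma_k^2$. By (S.4), $A=\sum_jf_jf_j^\intercal/a_j$ is of trace class and $\|B^*\|_F<\infty$.

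Because $\Pi_ic_i=0$, we have $Q_{k,i}S_{i-1}=Q_{k,i}S_i$. Therefore

$$G_k^\intercal B^*=\sum_{i>k}(Q_{k,i-1}S_{i-1}-Q_{k,i}S_i)=S_k .$$

Taking differences in $k$ gives $f_j^\intercal B^*=a_jc_j^\intercal$. The same computation, with $a_j$ set to zero for $j>k$, gives $f_j^\intercal B_k=a_jc_j^\intercal1\{j\le k\}$. Hence $AB^*=G_0$ and $G_0-AB_k=G_k$.

By induction, NIPALS applied to $(A,AB^*)$ has weights $e_k$ and iterates $B_k$. The range of $A$ contains every $\sigma_ke_k=A(B^*-B_{k-1})c_k$, so $A$ is injective. Finally,

$$\|B^*-B_k\|_F^2\ge\sum_{i\le k}\|S_kc_i\|^2/\sigma_i^2 . \tag{S.5}$$

**Step 2: choosing the parameters.** Group the indices into stages $l=1,2,\dots$, and put $h_l=2^{-l}$ and $b=(1-2^{-12})/(1-2^{-13})$. Stage $l$ consists of:

- $h_l^{-4}$ short steps, with $a_j=h_l^{18}$ and with $c_j=u_l$, the unit vector along $(1,-bh_l)^\intercal$;
- then one long step, with $a_jc_jc_j^\intercal=h_l^{12}v_lv_l^\intercal$, where $v_l=(h_l,1)^\intercal$.

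Within stage $l$, let $\sigma_j$ decrease strictly in $[h_l^{23/2},2h_l^{23/2}]$.

Put $L_l=\sum_{m\ge l}h_m^{12}v_mv_m^\intercal$. The second coordinate of $L_lu_l$ is proportional to $\sum_{m\ge l}h_m^{12}(h_m-bh_l)$, which is zero by the choice of $b$. The first coordinate is $O(h_l^{14})$. All short steps from stage $l$ onward have total mass $O(h_l^{14})$.

Consequently $\|S_{i-1}c_i\|$ is $O(h_l^{14})$ at the short steps of stage $l$ and $O(h_l^{12})$ at its long step. Stage $l$ therefore contributes $O(h_l)$ to each sum in (S.4), and both sums converge.

Now let $k$ be at or after the long step of stage $l$, and before the next long step. Then $S_k=L_{l+1}+O(h_l^{14})$. Every term of $\sum_{m>l}h_m^{12}(h_m-bh_l)$ is negative, so $\|S_ku_l\|\ge ch_l^{13}$ for some $c>0$ and all large $l$. The short steps of stage $l$ contribute at least

$$h_l^{-4}\cdot c^2h_l^{26}/(4h_l^{23})=c^22^l/4$$

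to (S.5). This tends to infinity. ∎

### S3. Proof of Theorem 2

Write $(A,G)=(\widehat{\mathcal C},\widehat G)$, and let $\theta(t)=\theta_k$ for $t_k\le t<t_{k+1}$. Put

$$\eta=\tfrac12(8e^{80})^{-\nu},\qquad T=(\eta/\tau)^2,\qquad \ell(t)=\lambda(T/t)^{1/(2\nu)},\qquad L=\sup_{0<t\le T}\frac{\ell(t)}{\theta(t)} .$$

The number $L$ is finite, since $\theta(t)=\infty$ for $t<t_1$ and there are finitely many components. The main task is to show that $L\le1$.

**Step 1: the size of the increments.** For $0<u<t\le T$, put

$$M(u,t)=\sum_{u<t_j\le t}a_jc_jc_j^\intercal,\qquad D=B(t)-B(u).$$

By (2.2) and (S.1), $D^\intercal AD=M(u,t)$, and $G(u')^\intercal D=M(u,t)$ for all $u'\le u$. If $c$ is a leading unit eigenvector of $M(u,t)$, Lemma 1 gives

$$u\|M(u,t)\|^2=\langle Dc,F(u)Dc\rangle\le\|Dc\|^2\le\|M(u,t)\|/\theta(t).$$

Thus $\|M(u,t)\|\le1/\{u\theta(t)\}$. Split $(u,t]$ at the points $2^iu$, and use $\ell(2^{i+1}u)\ge2^{-(i+1)/2}\ell(u)$. This yields

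$$\|M(u,t)\|\le\sum_{i\ge0}\frac{L}{2^iu\,\ell(2^{i+1}u)}\le\frac{5L}{u\ell(u)}=:m(u),\qquad\int_0^tm(u)du=\frac{10\nu L}{\ell(t)}. \tag{S.6}$$

**Step 2: a Volterra equation.** Lemma 1 and (S.1) give

$$B(t)=F(t)B(t)=\int_0^tG(u)M(u,t)\,du. \tag{S.7}$$

Since $G(t)=G-AB(t)$ and $P_\mu$ commutes with $A$,

$$\|P_\mu G(t)\|\le\|P_\mu G\|+\mu\int_0^t\|P_\mu G(u)\|\,m(u)\,du .$$

By Gronwall's inequality, for all $\mu>0$ and $t\le T$,

$$\sup_{u\le t}\|P_\mu G(u)\|\le\|P_\mu G\|\exp\{10\nu L\mu/\ell(t)\}. \tag{S.8}$$

**Step 3: $L\le1$.** Suppose that $L>1$. Fix $t\le T$ and take $\mu=8\ell(t)/L$. Then

$$\|P_\mu G\|\le\|P_{8\ell(t)}G\|\le8^\nu\tau(T/t)^{1/2}.$$

So (S.8) gives $t^{1/2}\sup_{u\le t}\|P_\mu G(u)\|\le8^\nu e^{80\nu}\eta=1/2$. For a unit vector $v\in W(t)$, both parts of (2.3) now imply

$$1=\|F(t)^{1/2}v\|\le\|F(t)^{1/2}P_\mu v\|+\|(I-P_\mu)v\|\le\tfrac12+\|(I-P_\mu)v\| .$$

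Hence $\|v\|_A^2\ge\mu/4$, that is, $\theta(t)\ge2\ell(t)/L$. As $t$ was arbitrary, $L\le L/2$, a contradiction.

**Step 4: comparison with FPCR.** By Step 3, $\theta(T)\ge\lambda$, so $\bar B=\bar B_T$ has range in $W_{k(\lambda)}$. Put $\bar G=G-A\bar B$. Inequality (S.2) gives $\|\bar G\|\le\tau/\eta$. Taking $\mu=\lambda$ in (S.8) and using (S.6) and (S.7) gives $\|P_\lambda\bar B\|\le10\nu e^{10\nu}\tau/\lambda$. Since

$$\widehat B^\lambda_{\rm PC}-\bar B=A^{-1}(I-P_\lambda)\bar G-P_\lambda\bar B,$$

we obtain

$$\|(A+\lambda)^{1/2}(\widehat B^\lambda_{\rm PC}-\bar B)\|\le\sqrt2\,(\eta^{-1}+10\nu e^{10\nu})\tau\lambda^{-1/2}.$$

For a unit vector $c$, put $v=(\widehat B^\lambda-\bar B)c\in W_{k(\lambda)}$. Then $\lambda\|v\|^2\le\|v\|_A^2$, and by (2.1),

$$\|v\|_A^2=\langle v,\bar Gc\rangle\le\lambda^{-1/2}\|v\|_A\,\tau/\eta .$$

Thus $\|v\|_{A+\lambda}\le\sqrt2\,\eta^{-1}\tau\lambda^{-1/2}$. The theorem follows with $C_\nu=\sqrt2(2\eta^{-1}+10\nu e^{10\nu})$. ∎

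### S4. Proofs of Theorems 3 and 5

Write $A=\widehat{\mathcal C}$ and $\widehat G=AB^*+\Xi$. Here $\Xi=n^{-1}{\bf X}^\intercal{\bf M}_Z{\bf E}$, and ${\bf E}$ has rows $\epsilon_i^\intercal$.

**Lemma 2.** *Suppose that $\|P_\mu B^*\|\le\rho(\mu/\lambda)^r$ for all $\mu\ge\lambda$, and that $\|(A+\lambda)^{-1/2}\Xi\|\le\rho\lambda^{1/2}$. Then*

$$\|(A+\lambda)^{1/2}(\widehat B^\lambda-B^*)\|\le C'_r\rho\lambda^{1/2},\qquad C'_r=3C_{r+1}+4 .$$

*Proof.* For $\mu\ge\lambda$,

$$\|P_\mu\widehat G\|\le\mu\rho(\mu/\lambda)^r+\rho(2\mu\lambda)^{1/2}\le3\rho\lambda(\mu/\lambda)^{r+1}.$$

Apply Theorem 2 with $\tau=3\rho\lambda$ and $\nu=r+1$. Also $\widehat B^\lambda_{\rm PC}-B^*=A^{-1}(I-P_\lambda)\Xi-P_\lambda B^*$. After multiplication by $(A+\lambda)^{1/2}$, this has norm at most $(2+\sqrt2)\rho\lambda^{1/2}$. ∎

**Lemma 3.** *Assume (A1), $\lambda\to0$ and $\mathcal N(\lambda)/n=O(\lambda^{2r+1})$. With probability tending to one, uniformly over such distributions,*

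1. $(\mathcal C+\lambda)/2\preceq A+\lambda\preceq2(\mathcal C+\lambda)$;
2. $1/4\le\{\widehat{\mathcal N}(\lambda)+1\}/\{\mathcal N(\lambda)+1\}\le4$;
3. $\|P_\mu\mathcal C^r\|\le2\mu^r$ *for all* $\mu\ge\lambda$.

*Proof.* Put $R=(\mathcal C+\lambda)^{-1/2}$ and

$$\tilde A=n^{-1}\sum_i\tilde x_i\tilde x_i^\intercal,\qquad J=n^{-1}\sum_i\tilde x_i{\bf z}_i^\intercal,\qquad S=n^{-1}{\bf Z}^\intercal{\bf Z}.$$

By (A1), $\|S-I\|$, $\|J\|$ and $\|\tilde A-\mathcal C\|$ are $O_p(n^{-1/2})$, and

$$\mathbb E\|R(\tilde A-\mathcal C)\|_F^2+\mathbb E\|RJ\|_F^2\le\kappa\mathcal N(\lambda)/n .$$

When $S$ is invertible, $A=\tilde A-JS^{-1}J^\intercal$. Hence $U:=\|R(A-\mathcal C)\|=O_p(\lambda^{r+1/2})$. Since $\|R(A-\mathcal C)R\|\le U\lambda^{-1/2}=o_p(1)$, claim 1 follows.

Next, $\operatorname{tr}(R^2\tilde A)$ has mean $\mathcal N(\lambda)$ and variance at most

$$n^{-1}\mathbb E\|R\tilde x\|^4\le\kappa\mathcal N(\lambda)/(n\lambda)=o(1).$$

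Also $\operatorname{tr}(R^2JS^{-1}J^\intercal)=o_p(1)$. So $\operatorname{tr}(R^2A)=\mathcal N(\lambda)+o_p(1)$. By claim 1, $\widehat{\mathcal N}(\lambda)$ is within a factor two of this trace, which proves claim 2.

Claim 3 is trivial for $\mu>\kappa$, so let $\lambda\le\mu\le\kappa$. Claim 1 gives $\|P_\mu(A-\mathcal C)\|\le2\mu^{1/2}U$. Hence, for integers $j\ge1$,

$$\|P_\mu\mathcal C^j\|\le\mu\|P_\mu\mathcal C^{j-1}\|+2\kappa^{j-1}\mu^{1/2}U .$$

With $b=\lceil r\rceil<r+1$, iteration yields

$$\|P_\mu\mathcal C^b\|\le\mu^b(1+2b\kappa^{b-1}\lambda^{1/2-b}U)=\mu^b\{1+o_p(1)\},$$

uniformly in $\mu$. Finally, $\|\mathcal C^rv\|\le\|\mathcal C^bv\|^{r/b}$ for unit vectors $v$, by Jensen's inequality. ∎

**Lemma 4.** *Under (A3), for each $\mu>0$, we have $\|(A+\mu)^{-1/2}\Xi\|\le3\widehat\delta(\mu)$ with probability at least $1-1/n$.*

*Proof.* We use the variational argument of Catoni and Giulini (2017). Condition on the covariates. By monotone approximation we may assume $\dim\mathbb Y<\infty$. Put $Q=n^{-1/2}(A+\mu)^{-1/2}{\bf X}^\intercal{\bf M}_Z$. Then $\|Q\|\le1$ and $\|Q\|_F^2=\widehat{\mathcal N}(\mu)$, and we may assume $Q\ne0$.

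With $h=n^{1/2}\widehat\delta(\mu)$, define

$$f(\xi,\zeta)=h\langle\xi,Q{\bf E}\zeta\rangle-h^2\|Q^\intercal\xi\|^2\langle\zeta,\Gamma\zeta\rangle/2 .$$

By (A3), $\mathbb Ee^{f(\xi,\zeta)}\le1$. Let $\pi$ be the law $N(0,I/\widehat{\mathcal N}(\mu))\times N(0,I/d)$ on $\operatorname{range}(Q)\times\mathbb Y$. Markov's inequality and the Donsker–Varadhan formula show that, with probability at least $1-1/n$,

$$\int f\,d\pi'\le\operatorname{KL}(\pi',\pi)+\log n\quad\text{for all }\pi'.$$

Take $\pi'$ to be $\pi$ shifted by a pair of unit vectors $(u,c)$. Under $\pi'$, both $\|Q^\intercal\xi\|^2$ and $\langle\zeta,\Gamma\zeta\rangle$ have mean at most $2$. Therefore

$$h\langle u,Q{\bf E}c\rangle\le2h^2+\{\widehat{\mathcal N}(\mu)+d\}/2+\log n\le3h^2 .$$

Since $(A+\mu)^{-1/2}\Xi=n^{-1/2}Q{\bf E}$, the lemma follows. ∎

*Proof of Theorem 3.* Put $\delta(\lambda)^2=\{\mathcal N(\lambda)+d+\log n\}/n$. Let $\lambda_*$ be the largest point of $\mathcal L_n$ with $2\kappa\lambda_*^{r+1/2}\le\delta(\lambda_*)$. It exists for large $n$, and (A2) gives $\lambda_*\le C\lambda_n\to0$. The inequality fails at $2\lambda_*$, and $\delta(2\lambda)\ge\delta(\lambda)/\sqrt2$. Hence $\delta(\lambda_*)\le C\lambda_*^{r+1/2}$.

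Work on the event where Lemma 3 holds at $\lambda_*$ and Lemma 4 holds at every point of $\mathcal L_n$. Its probability tends to one uniformly over $\mathcal P$. On it, $\widehat\delta(\lambda_*)$ is within a factor two of $\delta(\lambda_*)$, and $\|P_\mu B^*\|\le2\kappa\mu^r$ for $\mu\ge\lambda_*$. Lemma 2 therefore applies with $\rho=3\widehat\delta(\lambda_*)\lambda_*^{-1/2}$, and gives

$$\|(A+\lambda_*)^{1/2}(\widehat B^{\lambda_*}-B^*)\|\le3C'_r\widehat\delta(\lambda_*). \tag{S.9}$$

Let $\mu\le\lambda_*$ be a grid point and $c$ a unit vector. By (2.1), $\widehat B^\mu c=v_1+v_2$, where $v_1$ is the best approximation of $B^*c$ from $W_{k(\mu)}$ in $\|\cdot\|_A$, and $v_2\in W_{k(\mu)}$ satisfies $\|v_2\|_A^2=\langle v_2,\Xi c\rangle$.

Since $W_{k(\lambda_*)}\subset W_{k(\mu)}$, (S.9) gives $\|v_1-B^*c\|_A\le3C'_r\widehat\delta(\lambda_*)$. Since $\|v_2\|_{A+\mu}\le\sqrt2\|v_2\|_A$, Lemma 4 gives $\|v_2\|_A\le5\widehat\delta(\mu)$. As $\widehat\delta$ is nonincreasing,

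$$\|A^{1/2}(\widehat B^\mu-\widehat B^{\lambda_*})\|\le(6C'_r+5)\widehat\delta(\mu).$$

With $K_0=6C'_{\bar r}+5$, it follows that $\widehat\lambda\ge\lambda_*$.

Then $\widehat B-\widehat B^{\lambda_*}$ has range in $W_{k(\lambda_*)}$, and (3.1) gives

$$\|(A+\lambda_*)^{1/2}(\widehat B-\widehat B^{\lambda_*})\|\le\sqrt2K\widehat\delta(\lambda_*).$$

Combining this with (S.9) and claim 1 of Lemma 3, we obtain $\|(\mathcal C+\lambda_*)^{1/2}(\widehat B-B^*)\|\le C\lambda_*^{r+1/2}$. The theorem follows because $\|\mathcal C^s(\mathcal C+\lambda_*)^{-1/2}\|\le\lambda_*^{s-1/2}$. ∎

*Proof of Theorem 5.* In the notation of Lemma 3,

$$\Xi=n^{-1}\sum_i\tilde x_i\epsilon_i^\intercal-JS^{-1}n^{-1}{\bf Z}^\intercal{\bf E},$$

and $\|n^{-1}{\bf Z}^\intercal{\bf E}\|=O_p(1)$. By (A1) and (A4), $\|\Xi\|=O_p(n^{-1/2})$ and $\|R\Xi\|^2=O_p\{\mathcal N(\lambda)/n\}$. Part (b) follows from Lemmas 2 and 3, with $\rho=O_p(\lambda^r)$.

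For part (a), fix $\zeta>0$. Since $B^*$ is compact and $\mathcal C$ has dense range, $\|B^*-\mathcal CV\|\le\zeta$ for some bounded $V$. With probability tending to one,

$$\|P_\mu B^*\|\le(\mu+\|A-\mathcal C\|)\|V\|+\zeta\le2\zeta\mu/\lambda\quad\text{for all }\mu\ge\lambda .$$

Also $\|(A+\lambda)^{-1/2}\Xi\|=o_p(\lambda^{1/2})$. Lemma 2 with $r=1$ gives $\|\widehat B^\lambda-B^*\|\le2C'_1\zeta$ with probability tending to one. ∎

### S5. Proof of Theorem 4

We repeatedly use the following bound. If $m\le a^{-\gamma}$, then $m$ eigenvalues of size at most $a$ contribute at most $m(a/\mu)^\gamma\le\mu^{-\gamma}$ to $\mathcal N(\mu)$.

*Proof of (a).* Put $\lambda=\lambda_n$ and let $\epsilon\sim N(0,I_d)$. Let $x=\pm(m\lambda)^{1/2}e_j$, with a random sign and with $j$ uniform on $\{1,\dots,m\}$. Then $\mathcal C=\lambda I_m$.

If the first term in $\lambda_n$ is the larger, take $m=D=\lfloor\lambda^{-\gamma}\rfloor$ and let $B^*$ have one nonzero column. Otherwise take $m=1$ and $D=d$, and let $B^*$ have one nonzero row. In both cases $D\to\infty$ and $n\lambda^{2r+1}\le2D$.

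Let the nonzero column or row be $c\lambda^rD^{-1/2}\omega$, with $\omega\in\{0,1\}^D$ and $c\le1$. These distributions lie in $\mathcal P$, and the Kullback–Leibler divergences between their samples are at most $c^2D$. The Varshamov–Gilbert bound provides $2^{D/8}$ slopes separated by $c\lambda^{r+s}/\sqrt8$ in the loss. For small $c$, Fano's inequality proves the claim (Tsybakov, 2009, Lemma 2.9 and Theorem 2.5). ∎

*Proof of (b).* The construction uses the fact that conjugate gradient residuals can stay large while minimal residuals decrease (Cullum and Greenbaum, 1996).

**Step 1: the distribution.** Let $\xi>0$ be small, depending only on $r$ and $\gamma$. Put $\lambda=n^{-1/(2r+1+\gamma)}$, which is of the same order as $\lambda_n$, and

$$N=\lfloor n^\xi\rfloor,\quad\Lambda=N^{-1/\gamma},\quad\lambda'=\lambda N^{-1/2},\quad\lambda''=\lambda N^{1/(8r+8)},\quad m=\lfloor\lambda'^{-\gamma}\rfloor,\quad g^2=m\lambda'/n .$$

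Then $\lambda^{2r+2}N^{-1/2}/2\le g^2\le1/n$. Take three blocks of orthonormal directions:

- Block I has $N$ directions, with eigenvalues $\ell_j=\Lambda\sin^2\{\pi j/(2N)\}$ for $1\le j\le N$.
- Block II has $m$ directions, with eigenvalue $\lambda'$.
- Block III has one direction, with eigenvalue $\lambda''$.

Draw a block uniformly, and then a direction $e$ uniformly from it. Set $x=\pm(3\times\text{block size}\times\text{eigenvalue})^{1/2}e$, with a random sign.

The first slope is supported on block I, with coordinates $\sqrt2g/\ell_j$ for $j<N$ and $g/\ell_N$ for $j=N$. The second slope is supported on block III, with coordinate $\lambda''^r$. The first outcome has $N(0,1)$ noise when block II is drawn, and there is no other noise. Since $\|x\|^2\le3$ and $\ell_j\ge\Lambda/N^2$, this distribution lies in $\mathcal P$ for small $\xi$ and large $n$.

The operator $A=\widehat{\mathcal C}$ is diagonal. On block II, with sample eigenvalues $\widehat\lambda'_i$, the first column of $\widehat G$ has coordinates $(\widehat\lambda'_i/n)^{1/2}\chi_i$, where the $\chi_i$ are independent standard normal given the design.

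We have $\lambda^{-\gamma}/2\le m\le(nN)^{1/2}$. By Chernoff bounds, there is a $c>0$, not depending on $\xi$ when $\xi$ is small, such that the following holds with probability tending to one. Every sample eigenvalue equals its population value times $1+O(n^{-c})$, and $\sum_i\chi_i^2=m\{1+O(n^{-c})\}$. We work on this event, and decrease $c$ so that $\lambda\le n^{-c}$.

**Step 2: the residuals of the first outcome stay large.** Let $g_0$ be the first column of $\widehat G$, and let $\widehat\varrho$ be its spectral measure with respect to $A$. Let $g_k$ be the residual (2.1) of scalar PLS applied to $(A,g_0)$. We compare $\widehat\varrho$ with

$$\varrho=g^2\Big(\delta_0+2\sum_{j=1}^{N-1}\delta_{\ell_j}+\delta_\Lambda\Big).$$

The Chebyshev polynomials $T_k(1-2t/\Lambda)$, $0\le k\le N$, are orthogonal for $\varrho$. Their squared norms are $2Ng^2$ for $k\in\{0,N\}$ and $Ng^2$ otherwise.

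Let $f$ be a polynomial of degree at most $N$ with $\int f^2d\varrho=Ng^2$. Expanding $f$ in this basis gives $|f|=O(N^{1/2})$ and $|f'|=O(N^{5/2}/\Lambda)$ on $[0,\Lambda+\Lambda/(8N^2)]$. Passing from $\varrho$ to $\widehat\varrho$ moves mass by $O(n^{-c})$ and changes masses by factors $1+O(n^{-c})$; the atom at zero becomes block II. Thus, for small $\xi$,

$$\Big|\int f^2d\widehat\varrho-\int f^2d\varrho\Big|=O(N^{3+1/\gamma}n^{-c})\int f^2d\varrho\le N^{-1}\int f^2d\varrho. \tag{S.10}$$

Put $K_k=\sup f(0)^2/\int f^2d\varrho$, where the supremum is over polynomials of degree at most $k$, and put $K_{-1}=0$. Define $\widehat K_k$ in the same way from $\widehat\varrho$. The Chebyshev expansion gives $K_k-K_{k-1}\le1/(Ng^2)$ and $K_N=1/g^2$.

By (S.10), $\widehat\varrho$ has at least $N+1$ atoms, so $g_0,\dots,g_N$ are nonzero. They are orthogonal, and $g_j=f_j(A)g_0$ with $\deg f_j\le j$ and $f_j(0)=1$. The Cauchy–Schwarz inequality then gives $\widehat K_k=\sum_{j\le k}\|g_j\|^{-2}$. Using (S.10) again,

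$$\|g_k\|^{-2}=\widehat K_k-\widehat K_{k-1}\le K_k-K_{k-1}+3K_N/N\le4/(Ng^2)\qquad(k\le N).$$

Hence $\|g_k\|^2\ge\lambda^{2r+2}N^{1/2}/8$ for all $k\le N$.

**Step 3: every iterate is inaccurate.** The second column of $\widehat G$ is supported on block III, where the first vanishes. Its squared norm is at most $4\lambda^{2r+2}N^{1/4}$, which is smaller than the bound in Step 2 for large $n$. By induction, the first $N+1$ NIPALS weights are proportional to $g_0,\dots,g_N$. For $k\le N+1$, the second slope is therefore estimated by zero, and the loss is at least

$$\lambda''^{\,r+s}\ge\lambda^{r+s}N^{r/(8r+8)}.$$

For $k>N+1$, the space $W_k$ contains $g_0,Ag_0,\dots,A^Ng_0$. The first column $\widehat b$ of $\widehat B^{\rm N}_k$ is the best approximation from $W_k$, in $\|\cdot\|_A$, of $b^\circ=A^{-1}g_0$. Let $\widehat\ell_j$ be the sample eigenvalues of block I, and put

$$f(t)=(1-t/\lambda')\prod_{j=1}^N(1-t/\widehat\ell_j).$$

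This polynomial vanishes on block I and has modulus at most $1/2$ on block II. Moreover $b^\circ-f(A)b^\circ\in W_k$. Hence $\|\widehat b-b^\circ\|_A\le\|b^\circ_{\rm II}\|_A/2$, where the subscript denotes restriction to block II. It follows that

$$\|\widehat b_{\rm II}\|_A^2\ge\tfrac14\|b^\circ_{\rm II}\|_A^2=\frac1{4n}\sum_i\chi_i^2\ge\frac m{8n}.$$

The true slope is zero on block II. The squared loss is therefore at least

$$\lambda'^{\,2s-1}m/(16n)\ge\lambda^{2r+2s}N^{\gamma/2}/32 .$$

The claim follows for any $\beta<\xi\min\{r/(8r+8),\gamma/4\}$. ∎
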